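\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fg}{\mathfrak{g}_E}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
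\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Finite and infinite dimensions in the heterotic SU(3) moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli space of the heterotic $\SU(3)$, or Hull--Strominger, system on a compact 6-manifold $X$, with the Chern connection in the anomaly condition, all fields varying and no expansion in $\alpha'$. Near a solution satisfying a pointwise ellipticity condition, which holds when $\alpha'$ times the curvature is small, we show that the moduli space is homeomorphic to the zero set of a real-analytic map between finite-dimensional spaces, modulo a compact group. In the absence of holomorphic symmetries the expected dimension is $b_2(X)+b_3(X)$, and it is zero once the periods are fixed. We also show that ellipticity cannot be omitted: every closed immersed curve in the hyperbolic plane gives an explicit solution on a nilmanifold, and the resulting moduli space is infinite-dimensional.
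\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The heterotic $\SU(3)$ system \cite{Hull,Str} couples a conformally balanced metric on a complex 3-fold with trivial canonical bundle to a Hermitian Yang--Mills connection. It comes from string theory, and it has been proposed as a source of canonical metrics on non-K\"ahler Calabi--Yau 3-folds. For both purposes one needs to know what the set of solutions looks like near a given one.

De L\'azari, Lotay, S\'a Earp and Svanes \cite[Theorem 1.1]{LLSS} state that, near any compact solution, every point of the moduli space corresponds to a zero of a smooth map between vector spaces of equal finite dimension. They deduce this from a Serre duality theorem for an operator $\bar D$ and from the deformation theory of \cite{MS}. As they point out, that theory discards terms of order $\alpha'^2$ and its nonlinear equation has not been worked out. The converse question, whether zeros give solutions, is not addressed. Here we treat the exact system. We prove a stronger statement under an ellipticity condition, and we show that without this condition there may be no finite-dimensional description at all.

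\subsection{Results}
The moduli space $\cM$, the holomorphic adjoint bundle $\fg$ and the notion of an elliptic solution are defined in \S\ref{ss:system}. A solution is elliptic whenever $\sqrt3\,|\alpha'|\,\|\cR\|<1$, where $\cR$ is the Chern curvature acting on $(1,1)$-forms. This covers the regime of physical interest. It also covers all Chern-flat solutions, such as the Iwasawa example of \cite{LLSS}, for any $\alpha'$.

\begin{theorem}\label{thm:main}
Let $s_0$ be an elliptic solution of the heterotic $\SU(3)$ system on a compact connected 6-manifold $X$, and let $\Gamma$ be its automorphism group, a compact Lie group. There are finite-dimensional real representations $\cI$ and $\cO$ of $\Gamma$, an invariant open set $U\ni0$ in $\cI$ and an equivariant real-analytic map $\pi:U\to\cO$, with $\pi(0)=0$ and $d\pi(0)=0$, such that:
\begin{enumerate}
\item $\pi^{-1}(0)/\Gamma$ is homeomorphic to an open neighbourhood of $[s_0]$ in $\cM$;
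\item $\cI$ is the space of solutions of the linearised system modulo infinitesimal symmetries;
\item the dimensions satisfy
\begin{equation}\label{eq:dim}
\dim\cI-\dim\cO=b_2(X)+b_3(X)+\dim\Gamma-4h^0(T^{1,0}X)-2h^0(\fg).
\end{equation}
\end{enumerate}
\end{theorem}

By appending zero components to $\pi$, or discarding components, one obtains the conclusion of \cite[Theorem 1.1]{LLSS} at every elliptic solution. Theorem \ref{thm:main} adds that every zero is a solution, that $\pi$ is analytic, and that two zeros give the same point of $\cM$ exactly when they are related by $\Gamma$. Formula \eqref{eq:dim} also identifies a natural problem of expected dimension zero. We call the classes $[\operatorname{Re}\Omega]\in H^3(X,\R)$ and $[|\Omega|_\omega\omega^2]\in H^4(X,\R)$ the \emph{periods} of a solution.

\begin{corollary}\label{cor:periods}
Suppose in addition that $T^{1,0}X$ and $\fg$ have no non-zero holomorphic sections. Then $\Gamma$ is finite and $\dim\cI-\dim\cO=b_2(X)+b_3(X)$. The points of $\pi^{-1}(0)$ with the same periods as $s_0$ are the zeros of a real-analytic map from $U$ to a vector space of dimension $\dim\cI$.
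\end{corollary}

Our second result shows that the hypothesis of Theorem \ref{thm:main} cannot be removed.

\begin{theorem}\label{thm:infinite}
For every $\alpha'>0$ there is a solution $s_0$ on a compact 6-dimensional nilmanifold, with trivial flat gauge bundle, having the following property. For every $N$ there are a smooth family of solutions $s_y$ through $s_0$, with $y$ in a ball about $0\in\R^N$, and a smooth map $I$ from configurations to $\R^N$, invariant under diffeomorphisms and gauge transformations, such that $I(s_y)=y$. The holomorphic volume form and the flux class \eqref{eq:flux} are constant along the family.
\end{theorem}

Thus every neighbourhood of $[s_0]$ in $\cM$ contains embedded balls of every dimension, so it has no continuous injection into a finite-dimensional vector space. Nor is it covered by a smooth finite-dimensional family of configurations: composing such a family with $I$, for $N$ large, would contradict Sard's theorem.

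\begin{remark}
Consequently \cite[Theorem 1.1]{LLSS} does not hold for all solutions of the exact system, whichever of these two meanings is given to the correspondence in its statement. The theorems of \cite{LLSS} on the cohomology of $\bar D$ are unaffected. In our example $\alpha'\cR$ is of order one, so it lies outside the range of the $\alpha'$-expansion.
\end{remark}

\begin{remark}
One may include a $B$-field, as in \cite{LLSS}. Locally this imposes the $b_3$ equations that the flux class \eqref{eq:flux} vanish, and it adds $b_2$ parameters, namely closed 2-forms modulo exact ones. The count in Corollary \ref{cor:periods} then becomes $2b_2(X)$. This exceeds the count of \cite{LLSS}, because we regard the equations as taking values in exact forms and so omit obstructions that vanish for cohomological reasons. As the flux class is constant in Theorem \ref{thm:infinite}, the moduli space with $B$-field is also infinite-dimensional there.
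\end{remark}

\subsection{Earlier work and methods}
Garcia-Fernandez, Rubio and Tipler \cite{GRT} constructed an elliptic deformation complex, an obstruction space and the infinitesimal flux map for the variant of the system in which $TX$ carries an independent instanton. Our linear set-up in \S\ref{sec:operator} follows theirs. For that variant, \cite{GRST} gives a Fredholm theory within Aeppli classes, and \cite{GRT2} develops the deformation theory of the underlying holomorphic string algebroids. For the Chern connection, solutions and families have been constructed near K\"ahler backgrounds, with $\alpha'$ small and the complex structure fixed, by Collins--Picard--Yau \cite{CPY}, Picard--Wu \cite{PW} and Wu \cite{Wu}. On the side of $\bar D$, the Dolbeault theorem of \cite{LLSS} has been extended in \cite{MST}. A formal deformation theory for the $\mathrm G_2$ analogue, to first order in $\alpha'$, appears in \cite{Br}.

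The symbol behind our ellipticity condition was computed by Phong, Picard and Zhang \cite{PPZ} for the Anomaly flow. They require its eigenvalues to have positive real part, whereas we need only invertibility. The passage from linear to nonlinear theory follows the method of Kuranishi, Ebin \cite{Ebin} and Koiso \cite{Koiso}. Our contribution to it is the estimate in Proposition \ref{prop:estimate} and the index computation in \S\ref{sec:index}.

The manifold in Theorem \ref{thm:infinite} is a Goldstein--Prokushkin fibration \cite{GP}, on which invariant solutions for other connections are known \cite{Gr,OUV}. Our curvature computation is modelled on that of Fu and Yau \cite{FY}. The idea of reducing to few variables on a torus fibration was suggested by \cite{FHP}. Unlike in \cite{FY}, our horizontal metric varies along the fibres.

\subsection{The heterotic SU(3) or Hull--Strominger system}\label{ss:system}
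Fix $\alpha'\in\R\setminus\{0\}$ and a Hermitian bundle $E\to X$ with compact connected structure group $K$. Let $P$ be the associated principal $K$-bundle and put $\fg=\ad P\otimes\C$. A \emph{configuration} $s=(\Omega,\omega,A)$ consists of:
\begin{itemize}
\item a locally decomposable complex 3-form $\Omega$ with $\Omega\wedge\bar\Omega$ nowhere zero, which defines an almost complex structure $J$;
\item a positive $(1,1)$-form $\omega$;
\item a connection $A$ on $P$, with curvature $F$.
\end{itemize}
Let $\nabla$ be the Chern connection, that is, the Hermitian connection whose torsion has no $(1,1)$-part, and let $R$ be its curvature. Put $\Psi=|\Omega|_\omega\omega^2$ and $d^c\omega=-d\omega(J\cdot,J\cdot,J\cdot)$. The system is
\begin{gather}
d\Omega=0,\qquad F\wedge\Omega=0,\qquad F\wedge\Psi=0,\qquad d\Psi=0,\label{eq:HS1}\\
dd^c\omega=\alpha'\big(\tr R\wedge R-\tr F\wedge F\big).\label{eq:HS2}
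\end{gather}
On a solution $dd^c=2i\del\delbar$. The traces are complex matrix traces of skew-Hermitian curvatures, so that $\alpha'>0$ is the physical sign, as in \cite{PPZ}. The two traces are written in the opposite order in \cite{LLSS}, where both signs of $\alpha'$ are allowed.

Let $\cG$ be the group of automorphisms of $P$ covering diffeomorphisms of $X$. The \emph{moduli space} $\cM$ is the space of smooth solutions, with the $C^\infty$ topology, modulo $\cG$. The \emph{flux class} of a solution $s$ relative to $s_0$ is
\begin{equation}\label{eq:flux}
\big[d^c\omega-d^c\omega_0-\alpha'\mathrm{CS}(\nabla,\nabla_0)+\alpha'\mathrm{CS}(A,A_0)\big]\in H^3(X,\R).
\end{equation}
Here $\mathrm{CS}$ is the relative Chern--Simons form, defined on $TX$ using half the real trace.

For a real $(1,1)$-form $\eta$, let $\hat\eta$ be the corresponding Hermitian endomorphism of $T^{1,0}X$, normalised by $\hat\omega=1$. Set
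\[
\cR\eta=\tr(iR\,\hat\eta),
\]
and let $\|\cR\|$ be the supremum of the pointwise operator norm of $\cR$. If $\eta$ is a real $(1,1)$-form on a complex 2-plane $\Pi\subset T_xX$, let $\eta^+$ be its extension to $T_xX=\Pi\oplus\Pi^\perp$ with endomorphism $\hat\eta\oplus\tr\hat\eta$. Put $\cR_\Pi\eta=(\cR\eta^+)|_\Pi$.

\begin{definition}\label{def:elliptic}
A solution is \emph{elliptic} if $1-\alpha'\cR_\Pi$ is invertible for every complex 2-plane $\Pi$ in $TX$.
\end{definition}

Since $|\eta^+|^2\le3|\eta|^2$, the inequality $\sqrt3\,|\alpha'|\,\|\cR\|<1$ implies ellipticity.

\section{The deformation operator}\label{sec:operator}

In this section we write the system as an analytic map between Hilbert spaces and study its symbol. We then remove the equations that follow from the others.

\subsection{Preliminaries}

\begin{notation}
We fix a solution $s_0=(\Omega_0,\omega_0,A_0)$. Types of forms, adjoints and norms refer to $s_0$ unless they carry a subscript $J$, and in linearised formulae we drop the subscript $0$. We write $\cA^p$ and $\cA^{p,q}$ for spaces of forms, and $\cA^p_{\ge2}$ for the complex $p$-forms of holomorphic degree at least two. We fix $k\ge10$ and use $\Gamma$-invariant Sobolev norms $L^2_k$. Spaces marked with a subscript $\R$ consist of real forms.
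\end{notation}

Configurations near $s_0$ are parametrised by small sections
\[
x=(\phi,a,\eta)\in\cA^3_{\ge2}\oplus\cA^1(\ad P)\oplus\cA^{1,1}_\R.
\]
Here $\phi$ is the $(3,0)+(2,1)$ part of $\Omega-\Omega_0$, $a=A-A_0$ and $\eta=(\omega-\omega_0)^{1,1}$. This chart is $\Gamma$-equivariant and fibrewise analytic. Let $\cC^1$ be the $L^2_k$ completion of this space, and let $\cC^0=L^2_{k+1}(TX\oplus\ad P)$. The infinitesimal action of $\cG$ is
\[
\sP:\cC^0\to\cC^1,\qquad \sP(v,u)=\big(d\iota_v\Omega,\ \iota_vF+d_Au,\ (\mathcal L_v\omega)^{1,1}\big).
\]
Its symbol is injective, so $\cC^1=\im\sP\oplus\ker\sP^*$. Its kernel is the Lie algebra of $\Gamma$.

Define $\cF=(\cF_1,\dots,\cF_5)$, with $\cF_i(x)\in\cY_i$, by
\begin{align*}
\cF_1&=d\Omega, & \cY_1&=\{\text{exact complex 4-forms in }L^2_{k-1}\},\\
\cF_2&=(F\wedge\Omega)^{3,2}, & \cY_2&=L^2_{k-1}\cA^{3,2}(\fg),\\
\cF_3&=F\wedge\Psi, & \cY_3&=L^2_{k-1}\cA^6(\ad P),\\
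\cF_4&=d\Psi, & \cY_4&=\{\text{exact real 5-forms in }L^2_{k-1}\},\\
\cF_5&=dd^c\omega-\alpha'(\tr R^2-\tr F^2), & \cY_5&=\{\text{exact real 4-forms in }L^2_{k-2}\}.
\end{align*}
The form $\cF_5(x)$ is exact by Chern--Weil theory, since $\cF_5(0)=0$. The form $F\wedge\Omega$ has $J$-type $(3,2)$, so for small $x$ it equals $(1+M(x))\cF_2$, with $M$ algebraic and $M(0)=0$. Hence the zeros of $\cF$ are the solutions of \eqref{eq:HS1}--\eqref{eq:HS2}. As $L^2_{k-2}$ is an algebra, $\cF$ is real-analytic near $0$. Put $L=d\cF(0)$. Invariance of the system gives $L\sP=0$.

\subsection{Ellipticity}
When $\phi=0$, the variation of $\Psi$ is
\[
\sS\eta=|\Omega|\big(2\omega\wedge\eta-\tfrac12(\tr\hat\eta)\,\omega^2\big)=-2|\Omega|*\big(\eta-\tfrac12(\tr\hat\eta)\,\omega\big),
\]
and $\sS:\cA^{1,1}_\R\to\cA^{2,2}_\R$ is an algebraic isomorphism. The variation of $\nabla$ is $\del_\nabla\hat\eta$. By the Bianchi identity, that of $\tr R^2$ is $2\delbar\del\tr(R\hat\eta)=dd^c\cR\eta$. Therefore
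\begin{equation}\label{eq:L}
\begin{aligned}
L_2(0,a,\eta)&=\delbar_Aa^{0,1}\wedge\Omega, & L_3(0,a,\eta)&=d_Aa\wedge\Psi+F\wedge\sS\eta,\\
L_4(0,a,\eta)&=d\sS\eta, & L_5(0,a,\eta)&=\sT\sS\eta+2\alpha'd\tr(F\wedge a),
\end{aligned}
\end{equation}
where $\sT=dd^c(1-\alpha'\cR)\sS^{-1}$ acts on real $(2,2)$-forms. The following computation is essentially that of \cite{PPZ}.

\begin{lemma}\label{lem:symbol}
Let $\xi\ne0$ be a real covector, $\Pi=\ker\xi\cap\ker J\xi$ and $W_\xi=\{\psi\in\Lambda^{2,2}_\R:\xi\wedge\psi=0\}$. The symbol $\sigma_\xi(\sT)$ takes values in $W_\xi$. Its restriction to $W_\xi$ is invertible if and only if $1-\alpha'\cR_\Pi$ is.
\end{lemma}

\begin{proof}
Choose a unitary coframe with $\xi^{1,0}$ proportional to $e^1$. Then $\sS\eta\in W_\xi$ if and only if $\iota_\xi(\eta-\frac12(\tr\hat\eta)\omega)=0$. This says that $\eta_{1\bar2}=\eta_{1\bar3}=0$ and $\eta_{1\bar1}=\eta_{2\bar2}+\eta_{3\bar3}$, that is, $\eta=(\eta|_\Pi)^+$. The symbol of $dd^c$ is a multiple of $ie^1\wedge\bar e^1\wedge{}$. This map depends only on the restriction of a $(1,1)$-form to $\Pi$, and it identifies such restrictions with $W_\xi$.
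\end{proof}

\begin{prop}\label{prop:elliptic}
If $s_0$ is elliptic, then $(\sP^*,L)$ has injective symbol, where $L_5$ is given order two and the other components order one.
\end{prop}

\begin{proof}
It suffices to show that $\ker\sigma_\xi(L)\subset\im\sigma_\xi(\sP)$. Let $(\phi,a,\eta)\in\ker\sigma_\xi(L)$, so that $\xi\wedge\phi=0$. The complex $(\cA^\bullet_{\ge2},d)$ is an extension of two Dolbeault complexes, so it is elliptic. Hence $\phi=\xi\wedge\iota_v\Omega$ for a real vector $v$. Subtracting $\sigma_\xi(\sP)(v,0)$, we may assume that $\phi=0$. By \eqref{eq:L} and Lemma \ref{lem:symbol}, the last two components give $\eta=0$. The second and third give $(\xi\wedge a)^{0,2}=0$ and $\xi\wedge a\wedge\omega^2=0$, so $a=\xi\otimes u$ for some $u\in\ad P$.
\end{proof}

\subsection{Redundant equations}
Define bounded operators $\cB_i$ on $\cY_i$ by
\[
\cB_1u=u^{1,3},\qquad\cB_2=\delbar_A,\qquad\cB_3=\cB_4=0,\qquad\cB_5u=u^{1,3},
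\]
with values in $L^2_{k-1}$ for $i=1$ and in $L^2_{k-2}$ for $i=2,5$. The group $H^{0,3}(X)$ is spanned by the closed form $\bar\Omega$, so $\del\cA^{0,3}\subset\delbar\cA^{1,2}$. It follows that
\begin{equation}\label{eq:13}
(d\cA^3_\C)^{1,3}=(d\cA^3_\R)^{1,3}=\delbar\cA^{1,2},
\end{equation}
and the same holds for Sobolev completions. By Hodge theory every $\cB_i$ therefore has closed range. Let $\cZ_i=\ker\cB_i$ and $\cZ=\bigoplus\cZ_i$. Let $p_i:\cY_i\to\cZ_i$ be the orthogonal projection, and put
\[
\tilde\cF=(p_i\cF_i)_{i=1}^5,\qquad\tilde L=d\tilde\cF(0):\cC^1\to\cZ.
\]

\begin{prop}\label{prop:estimate}
For small $x\in\cC^1$ we have $\|\cF(x)\|\le C\|\tilde\cF(x)\|$. In particular $\cF$ and $\tilde\cF$ have the same zeros near $0$, and $\ker\tilde L=\ker L$.
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:Bianchi}
\|\cB_i\cF_i(x)\|\le C\Big(\|x\|\,\|\cF_i(x)\|+\sum_{j<i}\|\cF_j(x)\|\Big).
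\end{equation}
The projections onto types for $J$ and for $J_0$ differ by algebraic operators of size $O(\|x\|)$. For $i=1$, the claim follows from $(d\Omega)^{1,3}_J=0$. For $i=2$, it follows from the identity $d_A(F\wedge\Omega)=F\wedge d\Omega$, with $F\wedge\Omega=(1+M(x))\cF_2$. For $i=3,4$ it is trivial.

For $i=5$ we use $J$-types throughout this paragraph. The Nijenhuis tensor $N_J$ is determined algebraically by $(d\Omega)^{2,2}$, and $(d\omega)^{0,3}$ is linear in $N_J$. We have $dd^c\omega=-2i\,d\big((d\omega)^{2,1}+(d\omega)^{0,3}\big)$, so $(dd^c\omega)^{1,3}$ is linear in $N_J$ and $\nabla N_J$. The same is true of $R^{0,2}$, by the $(1,2)$-part of the first Bianchi identity for $\nabla$. Finally
\[
(\tr R^2-\tr F^2)^{1,3}=2\tr(R^{1,1}\wedge R^{0,2})-2\tr(F^{1,1}\wedge F^{0,2}).
\]
All the coefficients involve at most two derivatives of $x$, so they are bounded in $L^2_{k-2}$. Hence $\|(\cF_5)^{1,3}_J\|\le C(\|\cF_1\|+\|\cF_2\|)$, which gives \eqref{eq:Bianchi} for $i=5$.

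Since $\cB_i$ has closed range, $\|\cF_i\|\le\|p_i\cF_i\|+C\|\cB_i\cF_i\|$. Insert \eqref{eq:Bianchi}, absorb the term containing $\|x\|$, and argue by induction on $i$. This proves the estimate. Applying it to $tx$ and letting $t\to0$ gives $\|Lx\|\le C\|\tilde Lx\|$.
\end{proof}

\section{Duality and the index}\label{sec:index}

From now on, until \S\ref{sec:examples}, we assume that $s_0$ is elliptic. We compute the index of the three-term complex
\begin{equation}\label{eq:complex}
\cC:\qquad\cC^0\xrightarrow{\ \sP\ }\cC^1\xrightarrow{\ \tilde L\ }\cZ
\end{equation}
by treating the complex structure and the metric separately. For a three-term complex with finite-dimensional cohomology we write $\operatorname{ind}=\dim H^1-\dim H^0-\dim H^2$, using real dimensions. We abbreviate $h=h^0(T^{1,0}X)$. Contraction with $\Omega$ and Serre duality give $h=h^{2,0}=h^{1,3}$.

\subsection{The complex structure}

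\begin{lemma}\label{lem:cx}
The complex $\cC':L^2_{k+1}(TX)\to L^2_k\cA^3_{\ge2}\to\cZ_1$, with maps $v\mapsto d\iota_v\Omega$ and $d$, has finite-dimensional cohomology and index $b_3-2h$.
\end{lemma}

\begin{proof}
The map $v\mapsto\iota_v\Omega$ identifies $TX$ with $\Lambda^{2,0}$. Any holomorphic 2-form $\beta$ on $X$ is closed, because $\int_X\del\beta\wedge\overline{\del\beta}=0$. Thus $\dim_\R H^0(\cC')=2h$.

Let $\bH^p_{\ge2}$ and $\bH^p_{\le1}$ be the cohomology groups of the elliptic complexes $\cA^\bullet_{\ge2}$ and $\cA^\bullet_\C/\cA^\bullet_{\ge2}$. There is an exact sequence
\[
\bH^3_{\ge2}\xrightarrow{\ j\ }H^3(X,\C)\xrightarrow{\ q\ }\bH^3_{\le1}\longrightarrow\bH^4_{\ge2}\longrightarrow H^4(X,\C).
\]
We have $H^1(\cC')=\bH^3_{\ge2}$. As $\cZ_1$ consists of the exact forms in $\cA^4_{\ge2}$, the group $H^2(\cC')$ is the kernel of the last arrow, which is $\coker q$.

The two elliptic complexes are transposes of each other under $\int_X\cdot\wedge\cdot$. So $\bH^3_{\le1}$ is dual to $\bH^3_{\ge2}$, and $q$ is the transpose of $j$. Thus $\rk q=\rk j$, while $\rk j+\rk q=b_3$ by exactness. Hence
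\[
\dim_\C H^1(\cC')-\dim_\C H^2(\cC')=\rk q=b_3/2.\qedhere
\]
\end{proof}

\subsection{The metric}
Let $Z_l$ be the space of closed real $(2,2)$-forms of class $L^2_l$.

\begin{lemma}\label{lem:T}
The operator $\sT:Z_k\to Z_{k-2}$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
On all real $(2,2)$-forms consider $\hat\sT\psi=\sT\psi+(d^*d\psi)^{2,2}$. The symbol of the second term is self-adjoint with kernel $W_\xi$. By Lemma \ref{lem:symbol}, $\hat\sT$ is elliptic.

For an elliptic operator from a bundle to itself, the symbol $\sigma$ is an automorphism over the unit cosphere bundle $S^*X$. The Atiyah--Singer theorem \cite{AS} gives the index as $\pm\int_{S^*X}\operatorname{ch}(\sigma)\operatorname{Td}(TX\otimes\C)$, where $\operatorname{ch}(\sigma)$ is the odd Chern character. The symbol of $\hat\sT$ is bilinear in $\xi^{1,0}$ and $\xi^{0,1}$, so it is unchanged under $\xi^{1,0}\mapsto e^{it}\xi^{1,0}$. The integrand is therefore pulled back from $S^*X/S^1$, which has dimension $10$. Since $\dim S^*X=11$, the index of $\hat\sT$ is zero.

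Now $\hat\sT$ restricts to $\sT$ on $Z_k$. By the snake lemma it suffices to show that the induced map
\[
L^2_k\cA^{2,2}_\R/Z_k\to L^2_{k-2}\cA^{2,2}_\R/Z_{k-2}
\]
is bijective. The form $\sT\psi$ is always closed, and $(d^*d\psi)^{2,2}$ is $L^2$-orthogonal to closed $(2,2)$-forms. So if $\hat\sT\psi$ is closed then $(d^*d\psi)^{2,2}=0$, and pairing with $\psi$ gives $d\psi=0$. This proves injectivity.

If surjectivity failed, there would be a non-zero $\psi\in\ker\hat\sT^*$, necessarily smooth, orthogonal to $Z_{k-2}$. Then $0=\langle\hat\sT\psi,\psi\rangle=\|d\psi\|^2$. So $\psi$ is closed and hence zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:metric}
The operator $(d,\sT):L^2_k\cA^{2,2}_\R\to\cZ_4\oplus\cZ_5$ is Fredholm of index $b_2-2h$.
\end{lemma}

\begin{proof}
By \eqref{eq:13}, taking the $(1,3)$-part defines a real-linear map $e:H^4(X,\R)\to H^{1,3}(X)$. Its kernel consists of the classes with a real $(2,2)$ representative. Let $m=\dim\ker e$. The space $\cZ_5$ of exact real $(2,2)$-forms then has codimension $m$ in $Z_{k-2}$. By Lemma \ref{lem:T}, the map $\sT:Z_k\to\cZ_5$ has index $m$.

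The map $d:L^2_k\cA^{2,2}_\R\to\cZ_4$ has kernel $Z_k$. Its cokernel is the quotient of the real 4-forms by the sum of the closed forms and the $(2,2)$-forms. Taking $(1,3)$-parts and using \eqref{eq:13} identifies this with $\coker e$, of dimension $2h^{1,3}-b_4+m$. The total index is $m-(2h^{1,3}-b_4+m)=b_2-2h$.
\end{proof}

\subsection{The full complex}

\begin{prop}\label{prop:index}
The complex \eqref{eq:complex} has finite-dimensional cohomology, and
\[
\operatorname{ind}\cC=b_2+b_3-4h-2h^0(\fg).
\]
\end{prop}

\begin{proof}
Projection onto the first components is a surjective chain map $\cC\to\cC'$. Its kernel $\cC''$ is given by $v=0$ and $\phi=0$. The index of $\cC''$ equals that of the operator
\[
(a,\eta)\mapsto\big(d_A^*a,\ \tilde L(0,a,\eta)\big)\in L^2_{k-1}\cA^0(\ad P)\oplus\cZ_2\oplus\dots\oplus\cZ_5,
\]
whose kernel is $H^1(\cC'')$ and whose cokernel is isomorphic to $H^0(\cC'')\oplus H^2(\cC'')$. In \eqref{eq:L}, the terms $F\wedge\sS\eta$ and $d\tr(F\wedge a)$ are compact for our choice of Sobolev spaces. Without them the operator is block diagonal.

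The $\eta$-block has index $b_2-2h$ by Lemma \ref{lem:metric}. Up to constant factors and terms of order zero, $d_A^*a$ and $\Lambda_\omega d_Aa$ are the real and imaginary parts of $\delbar_A^*a^{0,1}$. So, modulo compact operators and isomorphisms, the $a$-block is
\[
(\delbar_A^*,\delbar_A):L^2_k\cA^{0,1}(\fg)\to L^2_{k-1}\cA^0(\fg)\oplus\ker\big(\delbar_A|L^2_{k-1}\cA^{0,2}(\fg)\big).
\]
This has complex index $h^1(\fg)-h^0(\fg)-h^2(\fg)$. Since $\fg$ is self-dual and the canonical bundle is trivial, $h^1(\fg)=h^2(\fg)$. Thus $\operatorname{ind}\cC''=b_2-2h-2h^0(\fg)$. The result follows from Lemma \ref{lem:cx} and the long exact sequence in cohomology.
\end{proof}

\section{The Kuranishi model}

We now compare solutions in a slice with the moduli space, and prove Theorem \ref{thm:main}. Put
\[
\Sigma_\epsilon=\{x\in\cC^1:\ \sP^*x=0,\ \cF(x)=0,\ \|x\|<\epsilon\}.
\]

\begin{prop}\label{prop:slice}
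The group $\Gamma$ is a compact Lie group. For small $\epsilon$, the elements of $\Sigma_\epsilon$ are smooth, and the $L^2_k$ and $C^\infty$ topologies agree on $\Sigma_\epsilon$. The map $\Sigma_\epsilon/\Gamma\to\cM$ is a homeomorphism onto an open set.
\end{prop}

\begin{proof}
Differentiate once the first-order equations among $\sP^*x=0$ and $\cF(x)=0$. We obtain a second-order system. By Proposition \ref{prop:elliptic}, its linearisation at $x$ has injective symbol whenever $x$ is small in $C^2$. Regularity for overdetermined elliptic systems shows that each $x\in\Sigma_\epsilon$ is smooth, with uniform bounds on every derivative. The two topologies then agree by interpolation.

The rest is Ebin's argument \cite{Ebin}. Fix a bi-invariant metric on $K$. Each configuration then determines a $K$-invariant metric on the compact manifold $P$, and an element of $\cG$ relating two configurations is an isometry between their metrics. So $\Gamma$ is a closed subgroup of a compact isometry group. Moreover, if $f_n^*s_n=s_n'$ with $s_n,s_n'\to s_0$ smoothly, then a subsequence of $f_n$ converges smoothly to an element of $\Gamma$.

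For small $w\in\cC^0$ that is $L^2$-orthogonal to $\ker\sP$, let $e^w$ be the automorphism of $P$ defined by the exponential map of the metric of $s_0$. For configurations $s$ of class $L^2_{k+1}$, the map
\[
(w,s)\mapsto\sP^*x\big((e^w)^*s\big)\in\sP^*(\cC^1)
\]
is $C^1$. Its derivative in $w$ at $(0,s_0)$ is the isomorphism $\sP^*\sP$. So for $s$ in an $L^2_{k+1}$-neighbourhood $\mathcal N$ of $s_0$, there is a unique small $w(s)$, continuous in $s$, such that $r(s)=(e^{w(s)})^*s$ lies in $\ker\sP^*$. If $s$ is a smooth solution, then $r(s)$ is smooth by the first paragraph. Hence $e^{w(s)}$, being an isometry of smooth metrics, belongs to $\cG$.

Shrink $\epsilon$ so that $\Sigma_\epsilon\subset\mathcal N$. Then $r$ is the identity on $\Sigma_\epsilon$. If $V\subset\Sigma_\epsilon$ is open, the smooth solutions in $r^{-1}(V)$ form an open set with the same image in $\cM$ as $V$. So the continuous map $\Sigma_\epsilon\to\cM$ is open.

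Finally, suppose that $f^*s=s'$ with $s,s'\in\Sigma_\epsilon$. For small $\epsilon$, the compactness statement above shows that $f$ is close to $\Gamma$. By the inverse function theorem, $f=g\circ e^w$ with $g\in\Gamma$ and $w\perp\ker\sP$ small. Since $g^*s\in\Sigma_\epsilon$, the uniqueness of $w(g^*s)$ gives $w=0$. Thus $f\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:index}, the restriction of $\tilde L$ to $\ker\sP^*$ is Fredholm. Let $\cI\cong H^1(\cC)$ be its kernel, and let $\cO\cong H^2(\cC)$ be the orthogonal complement of its image in $\cZ$. Part (2) holds because $\ker\tilde L=\ker L$. Part (3) is Proposition \ref{prop:index}, since $\dim H^0(\cC)=\dim\Gamma$.

By the analytic implicit function theorem, the set of small $x\in\ker\sP^*$ with $\tilde\cF(x)\in\cO$ is the graph of an analytic map over an invariant neighbourhood $U$ of $0$ in $\cI$. Let $\iota:U\to\ker\sP^*$ parametrise this graph, and put $\pi=\tilde\cF\circ\iota$. Both maps are equivariant by uniqueness, and $d\pi(0)=\tilde L|_\cI=0$. By Proposition \ref{prop:estimate}, for $U$ small, $\iota$ maps $\pi^{-1}(0)$ homeomorphically onto an invariant open subset of $\Sigma_\epsilon$. Part (1) now follows from Proposition \ref{prop:slice}.
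\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periods}]
If $\sP(v,u)=0$, then $v^{1,0}$ is holomorphic, so $v=0$. Then $u$ is parallel, hence holomorphic, so $u=0$. Thus $\Gamma$ is finite, and \eqref{eq:dim} gives the dimension count. Composing $\iota$ with the harmonic projections of $\operatorname{Re}(\Omega-\Omega_0)$ and $\Psi-\Psi_0$ extends $\pi$ to an analytic map $U\to\cO\oplus H^3(X,\R)\oplus H^4(X,\R)$. This map has the required zero set, and its target has dimension $\dim\cI$.
\end{proof}

\section{Examples}\label{sec:examples}

We first check \eqref{eq:dim} in the simplest case, and then prove Theorem \ref{thm:infinite}.

\subsection{The flat torus}
Let $X=T^6$ with a flat structure, and let $K$ be trivial. The operator $(\sP^*,L)$ has constant coefficients, homogeneous components and injective symbol. So $\cI$ consists of the constant sections, and $\dim\cI=20+9=29$. The right-hand side of \eqref{eq:dim} is $15+20+6-12=29$. Hence $\cO=0$, and the number of obstructions in Theorem \ref{thm:main} cannot be reduced in general.

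\subsection{The Heisenberg nilmanifold}
Replacing $\omega$ by $\lambda\omega$ leaves $R$ unchanged, so it turns a solution for $\alpha'$ into one for $\lambda\alpha'$. We may therefore take $\alpha'=2$.

\begin{definition}
On $T^4=\C^2/(\mathbb Z+i\mathbb Z)^2$ let $\sigma=i(dz^1\wedge d\bar z^1-dz^2\wedge d\bar z^2)$. Let $X^5\to T^4$ be a circle bundle with connection form $\vartheta$ satisfying $d\vartheta=\sigma$. For $\ell>0$ put $X=X^5\times\R/\ell\mathbb Z$, with coordinate $t$ on the second factor, and define
\[
\theta=dt+i\vartheta,\qquad\Omega=dz^1\wedge dz^2\wedge\theta,\qquad\tau=\tfrac i2\theta\wedge\bar\theta=dt\wedge\vartheta.
\]
\end{definition}

The manifold $X$ is a compact quotient of the product of $\R$ with the 5-dimensional Heisenberg group. Since $d\theta=i\sigma$, we have $d\Omega=0$. Let $\chi(t)$ be a real $(1,1)$-form in $dz,d\bar z$ whose coefficients depend only on $t$, and let $f(t)$ be a function. Using $d\tau=-dt\wedge\sigma$ and $d^ct=\vartheta$, we find
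\begin{equation}\label{eq:dc}
d^c(\chi+f\tau)=\vartheta\wedge(\chi'-f\sigma).
\end{equation}

\begin{definition}
Realise the hyperbolic plane as $\{\gamma_0^2-\gamma_1^2-\gamma_2^2=1,\ \gamma_0>0\}\subset\R^{1,2}$. Given a smooth curve $\gamma(t)$ in it, of unit speed and period $\ell$, put
\[
G=\begin{pmatrix}\gamma_0&\gamma_1+i\gamma_2\\ \gamma_1-i\gamma_2&\gamma_0\end{pmatrix},\qquad
\beta=iG_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad\omega_\gamma=\beta+\tau.
\]
\end{definition}

Write $S=\diag(1,-1)$ and $Y=G'G^{-1}$. Then
\begin{equation}\label{eq:alg}
\det G=1,\qquad\beta\wedge\sigma=0,\qquad SG^{-1}S=G,\qquad\tr Y^2=-2\det G'=2.
\end{equation}
The last identity uses $\tr Y=0$ and the unit speed condition.

\begin{prop}\label{prop:solution}
For every such curve $\gamma$, the triple $s_\gamma=(\Omega,\omega_\gamma,A)$, with $A$ the trivial connection, solves \eqref{eq:HS1}--\eqref{eq:HS2} with $\alpha'=2$.
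\end{prop}

\begin{proof}
Since $\det G=1$, both $|\Omega|$ and $\beta^2$ are constant. Also $d(\beta\wedge\tau)=-dt\wedge\beta\wedge\sigma=0$. Thus $d\Psi=0$, and \eqref{eq:HS1} holds. By \eqref{eq:dc} and $\beta'\wedge\sigma=0$,
\begin{equation}\label{eq:ddc}
dd^c\omega_\gamma=\tau\wedge\beta''-\sigma^2.
\end{equation}

It remains to compute $\tr R^2$. Let $u=S\bar z$, a column vector. The $(1,0)$-form $\theta-u_jdz^j$ is closed, so locally it equals $dw$ for a holomorphic function $w$. In the coordinates $(z^1,z^2,w)$ the metric has matrix
\[
H=QDQ^*,\qquad Q=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad D=\begin{pmatrix}G&0\\0&\frac12\end{pmatrix}.
\]
We write frames as columns. The Chern connection matrix is then $\del H\,H^{-1}$, and a connection matrix $\Theta$ has curvature $d\Theta-\Theta\wedge\Theta$. Changing frame by $Q^{-1}$ and using $\del t=\theta/2$, we obtain
\[
\Theta=Q^{-1}(\del H\,H^{-1})Q-Q^{-1}dQ=\begin{pmatrix}\frac12Y\theta&-\mu\\ \nu&0\end{pmatrix},
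\qquad\mu=S\,d\bar z,\quad\nu=\tfrac12dz^{\mathrm T}SG^{-1}.
\]
We have $d\mu=0$ and $\nu'=-\nu Y$. Hence
\begin{equation}\label{eq:R}
R=\begin{pmatrix}R_G+\mu\wedge\nu&\frac12\theta\wedge Y\mu\\[2pt] \frac12\nu Y\wedge\bar\theta&\nu\wedge\mu\end{pmatrix},
\qquad R_G=\tfrac i2(Y'\tau+Y\sigma).
\end{equation}
In $\tr R^2$ the terms $\tr(\mu\wedge\nu)^2$ and $(\nu\wedge\mu)^2$ cancel. Since $\bar\theta\wedge\theta=2i\tau$, what remains is
\[
\tr R^2=\tr R_G^2-2\,\nu\wedge R_G\wedge\mu+i\tau\wedge\nu Y^2\wedge\mu.
\]
Put $\rho=i\nu\wedge\mu$. Then $\rho'=-i\nu Y\wedge\mu$ and $\rho''=i\nu(Y^2-Y')\wedge\mu$, so
\[
\tr R^2=\tr R_G^2+\sigma\wedge\rho'+\tau\wedge\rho''.
\]
By \eqref{eq:alg} we have $\rho=\beta/2$ and $\sigma\wedge\rho'=0$. Also $\tr Y^2=2$ and $\tr(YY')=0$, so $\tr R_G^2=-\frac12\sigma^2$. Therefore $2\tr R^2=\tau\wedge\beta''-\sigma^2$, which agrees with \eqref{eq:ddc}.
\end{proof}

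\begin{lemma}\label{lem:flux}
The solutions $s_\gamma$ are not elliptic. The flux class is constant along any smooth path of them with $\ell$ fixed.
\end{lemma}

\begin{proof}
Let $\dot\gamma$ be a vector field along $\gamma$, tangent to the hyperbolic plane. Let $\dot\beta$ be the corresponding variation of $\omega_\gamma$, and put $Z=\dot GG^{-1}$. In the frame of \eqref{eq:R}, the endomorphism associated to $\dot\beta$ is $\diag(Z,0)$. Since $-i\nu Z\wedge\mu=\dot\rho=\dot\beta/2$, we get
\begin{equation}\label{eq:var}
\dot\beta-2\cR\dot\beta=\tr(Y'Z)\,\tau+\tr(YZ)\,\sigma.
\end{equation}
Here $\tr Z=0$ and $\tr(YZ)=2\langle\gamma',\dot\gamma\rangle$. Taking $\dot\gamma$ normal to $\gamma$ shows that $1-2\cR_\Pi$ has a kernel for $\Pi=\ker\theta$.

Along a path of solutions with $\Omega$ and $A$ fixed, the derivative of $\mathrm{CS}(\nabla,\nabla_0)$ is, modulo exact forms,
\[
2\operatorname{Re}\tr(\del_\nabla\hat\eta\wedge R)=\operatorname{Re}(-2i\del\cR\eta)=d^c\cR\eta,\qquad\eta=\dot\omega.
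\]
The derivative of \eqref{eq:flux} is thus represented by the closed form $d^c(\dot\beta-2\cR\dot\beta)$. By \eqref{eq:var} and \eqref{eq:dc}, this form is $f(t)\,\vartheta\wedge\sigma$ for some function $f$. Its exterior derivative is $f'\tau\wedge\sigma+f\sigma^2$, so $f=0$.
\end{proof}

To distinguish the solutions in $\cM$ we use the geodesic curvature $\kappa$ of $\gamma$. It is defined by $\gamma''=\gamma+\kappa n$, where $n$ is the unit normal.

\begin{lemma}\label{lem:invariants}
For each $j\ge1$ there is a smooth $\cG$-invariant function $I_j$ on configurations such that $I_j(s_\gamma)=\int_0^\ell\kappa^{2j}dt$ for all $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:ddc}, $dd^c\omega_\gamma=\tau\wedge\beta+\kappa\,\tau\wedge\beta_n-\sigma^2$, where $\beta_n$ is obtained from $\beta$ by replacing $\gamma$ with $n$. The group $\SU(1,1)$ acts on the coframe $(dz^1,dz^2)$. It preserves $\sigma$ and is transitive on unit tangent vectors of the hyperbolic plane. To compute norms at a point, we may therefore assume that $\gamma=(1,0,0)$ and $n=(0,1,0)$. The three terms are then orthogonal, so $|dd^c\omega_\gamma|^2=c_0+c_1\kappa^2$ for universal constants $c_0,c_1>0$. The volume form $\omega_\gamma^3$ does not depend on $\gamma$. So we may take $I_j$ to be a constant multiple of $\int_X(|dd^c\omega|^2-c_0)^j\omega^3$.
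\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Choose a closed unit speed curve $\gamma$ whose curvature $\kappa$ is not constant. Let $\ell$ be its length and put $s_0=s_\gamma$.

For a smooth $\ell$-periodic function $\tilde\kappa$, solve the Frenet equations with curvature $\tilde\kappa$ and the same initial frame as $\gamma$. Let $\Phi(t)\in\mathrm{SO}(1,2)$ be the resulting frame, and put $\operatorname{hol}(\tilde\kappa)=\Phi(\ell)\Phi(0)^{-1}$. The curve is $\ell$-periodic exactly when $\operatorname{hol}(\tilde\kappa)=1$. Changing the curvature at time $t$ rotates the rest of the curve about $\gamma(t)$. So, under the equivariant identification $\mathfrak{so}(1,2)\cong\R^{1,2}$, variation of constants gives
\[
d\operatorname{hol}_\kappa(\dot\kappa)=\int_0^\ell\dot\kappa\,\gamma\,dt.
\]
The derivative of $\int\tilde\kappa^{2j}dt$ at $\kappa$ is $2j\int\dot\kappa\,\kappa^{2j-1}dt$.

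The functions $\gamma_0,\gamma_1,\gamma_2$ are linearly independent, because a closed unit speed curve cannot lie in a geodesic. The functions $\kappa^{2j-1}$, $j\ge1$, are linearly independent, because the values of $\kappa$ fill an interval. Given $N$, we can thus choose $j_1,\dots,j_N$ so that
\[
\gamma_0,\ \gamma_1,\ \gamma_2,\ \kappa^{2j_1-1},\ \dots,\ \kappa^{2j_N-1}
\]
are linearly independent. Let $V$ be their span. Their $L^2$ Gram matrix is invertible, so
\[
\kappa+V\to\mathrm{SO}(1,2)\times\R^N,\qquad
\tilde\kappa\mapsto\Big(\operatorname{hol}(\tilde\kappa),\ \Big(\int_0^\ell(\tilde\kappa^{2j_i}-\kappa^{2j_i})\,dt\Big)_{i=1}^N\Big)
\]
is a local diffeomorphism at $\kappa$. The preimage of $(1,y)$ defines a closed unit speed curve $\gamma_y$ of length $\ell$, depending smoothly on small $y\in\R^N$.

By Proposition \ref{prop:solution}, $s_y=s_{\gamma_y}$ is a smooth family of solutions with $\Omega$ fixed. By Lemma \ref{lem:invariants}, the map $I=(I_{j_i}-I_{j_i}(s_0))_{i=1}^N$ satisfies $I(s_y)=y$. The flux class is constant by Lemma \ref{lem:flux}.
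\end{proof}

\end{document}
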